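\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\calclayout
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\NW}{N_{\mathrm W}}
\newcommand{\ipc}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[An unconditional landscape law]{An unconditional landscape law for tight binding Hamiltonians, with optimal scaling of the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

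\begin{abstract}
For every non-negative potential on a $d$-dimensional lattice torus, we prove that the integrated density of states $N$ and the landscape counting function $N_u$ satisfy $\frac12N_u(c\mu/d)\le N(\mu)\le N_u(\frac32\mu)$ at all energies, with an absolute constant $c$. Earlier lower bounds contained a negative term, or required a doubling condition or an average over disorder. When dimensional prefactors are allowed, we identify the optimal scaling of the energy on both sides. We also obtain a two-sided Weyl law for the effective potential $1/u$, and an unconditional landscape law in the continuum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

This paper is about counting the eigenvalues of the tight binding Schr\"odinger operator $H=-\Delta+V$ with the help of the localization landscape of Filoche and Mayboroda \cite{FM}, the solution of $Hu=1$. The \emph{landscape law} says that the number of eigenvalues below $\mu$ is comparable to the number of boxes of side $\mu^{-1/2}$ in which $1/u$ falls below $\mu$. It was introduced in the continuum by David, Filoche and Mayboroda \cite{DFM}, and on the lattice by Arnold, Filoche, Mayboroda, Wang and Zhang \cite{AFMWZ}. The upper half of this comparison is known for all non-negative potentials, and the lower half for special classes. Here we prove it in general.

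We first fix the notation. Let $\Lambda=(\Z/K\Z)^d\cong\{1,\dots,K\}^d$, with $d\ge1$ and $K\ge3$. A \emph{potential} is a function $V=\{v_x\}_{x\in\Lambda}$ which is non-negative and not identically zero. Writing $x\sim y$ for nearest neighbors, we set
\[
(Hf)_x=\sum_{y\sim x}(f_x-f_y)+v_xf_x,\qquad u=H^{-1}1 .
\]
Let $N(\mu)$ be $K^{-d}$ times the number of eigenvalues $\lambda\le\mu$ of $H$, counted with multiplicity. Given an integer $s\ge1$, cut $\{1,\dots,K\}$ into consecutive intervals of $s$ elements, the last of which may be shorter. Products of these intervals form a partition $\cP(s)$ of $\Lambda$ into boxes. With $s(\mu)=\lceil\mu^{-1/2}\rceil$, the landscape counting function is
\[
N_u(\mu)=K^{-d}\,\#\Bigl\{Q\in\cP(s(\mu)):\ \min_{x\in Q}\frac1{u_x}\le\mu\Bigr\}.
\]

It is shown in \cite[Theorems 1 and 2]{AFMWZ} that $N(\mu)\le N_u(4d\mu)$, and that
\begin{equation}\label{eq:old}
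N(\mu)\ge c\,\alpha^dN_u(c'\alpha^{d+2}\mu)-CN_u(c'\alpha^{d+4}\mu)
\end{equation}
for small $\alpha$, with a variant at large $\mu$. The negative term is removed there in two situations: when $u^2$ satisfies a doubling condition, and in expectation for the Anderson model. The resulting constants depend on $\max V$ and on the doubling constant or the single-site distribution. The lower bounds for general potentials in \cite{DFM}, and on graphs in the work of Shou, Wang and Zhang \cite{SWZ}, also have the form \eqref{eq:old}.

Our first result has no negative term and no hypothesis on $V$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$ such that, for all $d$ and $K$ and every potential,
\begin{equation}\label{eq:main}
\frac12\,N_u\Bigl(\frac{c_0}{d}\,\mu\Bigr)\le N(\mu)\le N_u\Bigl(\frac32\,\mu\Bigr)\quad\text{for all }\mu>0 .
\end{equation}
For $\mu\le4d$ the factor $\frac12$ can be omitted.
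\end{theorem}

The order $1/d$ is optimal by the next theorem. The factor $\frac12$ cannot be omitted for all $\mu$; see Remark \ref{rem:half}.

\subsection{The optimal scaling of the energy}
Near the bottom of the spectrum $N$ may vary exponentially fast, so a constant inside $N_u$ matters much more than a constant in front of it. The ground state energy $\lambda_1(H)$ puts an obvious limit on the inner constants. Define
\begin{equation}\label{eq:kappa}
\kappa_d=\sup\Bigl\{\lambda_1(H)\max_\Lambda u:\ K\ge3,\ V\text{ a potential on }(\Z/K\Z)^d\Bigr\}.
\end{equation}
The continuous analogue of $\kappa_d$ was bounded by van den Berg and Carroll \cite{BC} for the Dirichlet Laplacian. Vogt \cite{Vo} showed that it is $d/8+O(\sqrt d)$, potentials included. It turns out that the rest of the spectrum imposes no further limit.

\begin{theorem}\label{thm:sharp}
One has $d/8\le\kappa_d\le d/c_0$. For every $\kappa>\kappa_d$ there are positive constants $c=c(d,\kappa)$ and $C=C(d)$ such that, for all $K$ and every potential,
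\begin{equation}\label{eq:sharp}
c\,N_u(\mu/\kappa)\le N(\mu)\le C\,N_u(\mu)\quad\text{for all }\mu>0 .
\end{equation}
No such $c$ exists if $\kappa<\kappa_d$. No such $C$ exists if $N_u(\mu)$ is replaced by $N_u(\beta\mu)$ with $\beta<1$.
\end{theorem}

We do not know whether the endpoint $\kappa=\kappa_d$ is admissible, nor whether one can take $C=1$.

\subsection{The Weyl law for the effective potential}
The upper bound in \eqref{eq:sharp} follows from a comparison theorem. Let $n_-(\cL)$ be the number of negative eigenvalues of a self-adjoint operator $\cL$.

\begin{theorem}\label{thm:comp}
There is a constant $C=C(d)$ such that, for every potential and every $0<\mu<1$,
\[
n_-(H-\mu)\le n_-\Bigl(-\Delta-\frac{C}{(1-\mu)^2}\Bigl(\mu-\frac1u\Bigr)_+\Bigr).
\]
\end{theorem}

Numerical experiments suggest that $N$ is close to the phase space volume computed with $1/u$ in place of $V$; see the introduction of \cite{DFM}. On the lattice this volume is
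\[
\NW(\mu)=K^{-d}\sum_{x\in\Lambda}N_0\Bigl(\mu-\frac1{u_x}\Bigr),
\]
where $N_0(E)$ is the normalized measure of $\{\xi\in[-\pi,\pi]^d:\sum_i(2-2\cos\xi_i)\le E\}$.

\begin{corollary}\label{cor:weyl}
Let $\kappa>\kappa_d$ and $\beta>1$. There are positive constants $c=c(d,\kappa)$ and $C=C(d,\beta)$ such that, for every potential,
\begin{equation}\label{eq:weyl}
c\,\NW(\mu/\kappa)\le N(\mu)\le C\,\NW(\beta\mu)+K^{-d}\quad\text{for all }\mu>0 .
\end{equation}
If $d\ge3$ and $\mu\le\frac12$, the upper bound holds with $\beta=1$.
\end{corollary}

The last assertion is false for $d\le2$; see Remark \ref{rem:lowdim}. The closest earlier results are those of Bachmann, Froese and Schraven on $\R^d$. They proved two-sided bounds in terms of the volume of $\{1/u\le\mu\}$, under Kato and doubling conditions on $V$ \cite{BFS1} or a Harnack inequality for $u$ \cite{BFS2}. The paper \cite{BFS2}, which allows sign-changing potentials, also contains a Cwikel--Lieb--Rozenblum bound in terms of the effective potential. Its constant contains the factor $(\sup u/\inf u)^d$.

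\subsection{Disordered potentials, the dual landscape, and the continuum}
Our results apply to each realization of a random potential. Thus the landscape law for the Anderson model \cite[Theorem 4]{AFMWZ} holds without taking expectations, without independence or boundedness of the $v_x$, and with constants that do not depend on their distribution. For even $K$ and non-constant $V$, the dual potential $\max V-V$ of \cite[Section 4.3]{AFMWZ} transfers all the estimates to the top of the spectrum. The lower bound uses only a few properties of the free heat kernel. Theorem \ref{thm:general} isolates them, and in particular removes the negative term from the continuous landscape law of \cite{DFM}.

\medskip
The bound \eqref{eq:old} is proved by cutting $u$ into test functions, which requires control of the growth of $u$. We sum the landscape equation over a level set of $u$ instead, a device familiar from rearrangement theory \cite{Ta}. This shows that the random walk killed by $V$, started at a typical point of $\{u\ge1/\mu\}$, survives for a time of order $1/\mu$. Survival then produces eigenvalues, in the spirit of the comparisons between heat content and heat trace in \cite{BD,BHV}.

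Section \ref{sec:pre} contains preliminaries. Theorem \ref{thm:main} is proved in Section \ref{sec:abs}. Theorems \ref{thm:sharp} and \ref{thm:comp} and Corollary \ref{cor:weyl} are proved in Section \ref{sec:sharp}. Section \ref{sec:general} treats other spaces, and the Appendix supplies the heat kernel estimates.

\section{Preliminaries}\label{sec:pre}

We write $|x-y|$ for the $\ell^\infty$ distance on the torus, and $Q(r;x)=\{y:|y-x|\le r\}$. The cardinality of a set $A$ is $|A|$. Note that $|Q(r;x)|\ge r^d$ for $0\le r\le K$. Functions are real, and $\|\nabla f\|^2=\ipc{f}{-\Delta f}$. We set
\[
A_\mu=\{x:\ 1/u_x\le\mu\},\qquad \cV(\mu)=K^{-d}|A_\mu|,\qquad \sigma(\mu)=\min\{s(\mu),K\}.
\]
A box of $\cP(s(\mu))$ has at most $\sigma(\mu)^d$ points, so
\begin{equation}\label{eq:trivial}
\sigma(\mu)^{-d}\,\cV(\mu)\le N_u(\mu)\le\cV(\mu).
\end{equation}
The second eigenvalue of $-\Delta$ is $4\sin^2(\pi/K)>K^{-2}$. Hence
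\begin{equation}\label{eq:tiny}
N(\mu)\le K^{-d}\quad\text{if }\mu\le K^{-2}.
\end{equation}

Let $P_t=e^{-tH}$ and $p_t=e^{t\Delta}$. These matrices are symmetric, $p_t1=1$, and the Trotter formula gives $0\le P_t(x,y)\le p_t(x,y)$. Since $u=\int_0^\infty P_t1\,dt>0$, we have
\begin{equation}\label{eq:sub}
u-p_tu\le u-P_tu=\int_0^tP_{t'}1\,dt'\le t .
\end{equation}
For $a>0$ let $T_a=a(H+a)^{-1}=a\int_0^\infty e^{-at}P_t\,dt$. Its entries are non-negative and $T_a1\le1$. The equation $(H+a)u=1+au$ reads
\begin{equation}\label{eq:res}
T_a(u+1/a)=u .
\end{equation}

For a symmetric matrix $\cL$, a positive function $\phi$, and $f=\phi g$, expanding the square gives the ground state representation
\begin{equation}\label{eq:gsr}
\ipc{f}{\cL f}=-\frac12\sum_{x,y}\cL(x,y)\phi_x\phi_y(g_x-g_y)^2+\sum_x\phi_x(\cL\phi)_x\,g_x^2 .
\end{equation}
The choice $\cL=H$, $\phi=u$ yields the landscape uncertainty principle of \cite{ADFJM,WZ}:
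\begin{equation}\label{eq:up}
\ipc{f}{Hf}\ge\sum_xf_x^2/u_x .
\end{equation}

For a non-empty $D\subset\Lambda$, let $H_D$ be the principal submatrix of $H$ indexed by $D$. We will use the following comparison principle, for $a\ge0$:
\begin{equation}\label{eq:cp}
\text{if $(H+a)z\le1$ on $D$ and $z\le0$ off $D$, then $z\le H_D^{-1}1$ on $D$.}
\end{equation}
Indeed, the hypotheses give $(H_D+a)(z|_D)\le1$, and the entries of $(H_D+a)^{-1}$ are non-negative and non-increasing in $a$.

The next lemma collects standard facts. It is proved in the Appendix, because we need its dependence on $d$.

\begin{lemma}\label{lem:heat}
{\rm(a)} For every $L\ge1$ there is $B_L\ge1$, depending only on $L$, such that
\[
p_t(x,z)\le B_L^d\,p_{2t}(y,z)\quad\text{whenever $t>0$ and $|x-y|\le L\sqrt t$.}
\]
{\rm(b)} There is an absolute constant $B\ge1$ such that, for real $1\le r\le K$ and $r^2/2\le t\le2r^2$,
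\begin{gather*}
\max_{x,y}p_t(x,y)\le(B/r)^d,\qquad \max_x\sum_yp_t(x,y)^{1/2}\le(Br)^{d/2},\\
p_t(x,y)\ge(Br)^{-d}\quad\text{if }|x-y|\le3r .
\end{gather*}
\end{lemma}

\section{Landscape law with absolute constants}\label{sec:abs}

\subsection{Upper bound in Theorem \ref{thm:main}}\label{sec:ub}
We follow \cite{DFM,AFMWZ}, but use the sharp Poincar\'e constant. Let $\nu>0$ and $s=s(\nu)$. The Laplacian of a path with $\ell\ge2$ vertices has spectral gap $4\sin^2(\pi/2\ell)$, and the gap of a product of paths is the smallest gap of a factor. For $s\ge2$,
\[
4\sin^2\frac{\pi}{2s}\ge\frac8{s^2}\ge\frac2{(s-1)^2}>2\nu .
\]
So if $Q$ is a box with sides at most $s(\nu)$, and $f$ has mean zero on $Q$, then
\begin{equation}\label{eq:poincare}
\sum_{\text{edges }\{x,y\}\subset Q}(f_x-f_y)^2\ge2\nu\sum_{x\in Q}f_x^2 ,
\end{equation}
strictly unless $f=0$ on $Q$. For $s=1$ this is trivial.

Take $\nu=\frac32\mu$, and let $f\ne0$ have mean zero on each box of $\cP(s(\nu))$ that meets $A_\nu$. On the other boxes $1/u>\nu$. By \eqref{eq:up} and \eqref{eq:poincare},
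\[
\ipc{f}{Hf}\ge\frac13\|\nabla f\|^2+\frac23\sum_x\frac{f_x^2}{u_x}>\frac23\,\nu\|f\|^2=\mu\|f\|^2 .
\]
We imposed $K^dN_u(\nu)$ linear constraints, so $N(\mu)\le N_u(\nu)$ by the min-max principle. \qed

\subsection{Level sets of the landscape function}
All our lower bounds rest on the following lemma.

\begin{lemma}\label{lem:level}
Let $\mu,t,a>0$ and $A=A_\mu$. Then
\begin{align}
\sum_{x\in A}v_x&\le\mu|A|,\label{eq:L1}\\
\sum_{x\in A}(P_t1)_x&\ge(1-t\mu)|A|,\label{eq:L2}\\
\sum_{x\in A}(T_a1)_x&\ge\frac a{a+\mu}|A|,\label{eq:L3}\\
\sum_{y\notin A}\bigl(p_t(u-1/\mu)_+\bigr)_y&\le t|A|.\label{eq:L4}
\end{align}
\end{lemma}

\begin{proof}
Let $\cL$ be a symmetric matrix with non-positive off-diagonal entries and $\cL1\ge0$. Sum the identity $(\cL u)_x=(\cL1)_xu_x+\sum_y\cL(x,y)(u_y-u_x)$ over $x\in A$. The terms with $y\in A$ cancel by symmetry, and we get
\begin{equation}\label{eq:flux}
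\sum_{x\in A}(\cL u)_x=\sum_{x\in A}(\cL1)_xu_x+\sum_{x\in A,\ y\notin A}|\cL(x,y)|\,(u_x-u_y).
\end{equation}
Here $u_x\ge1/\mu>u_y$. In particular, $\sum_A\cL1\le\mu\sum_A\cL u$.

For $\cL=H$ this is \eqref{eq:L1}. For $\cL=I-P_t$ it gives \eqref{eq:L2}, by \eqref{eq:sub}. For $\cL=I-T_a$ it gives \eqref{eq:L3}, because $\cL u=a^{-1}T_a1$ by \eqref{eq:res}. Finally, let $\cL=I-p_t$. Then the left side of \eqref{eq:flux} is at most $t|A|$, and $u_x-u_y\ge u_x-1/\mu$ in the last sum. This proves \eqref{eq:L4}.
\end{proof}

A box may meet $A_\mu$ in a single point. Nevertheless, the box count is controlled by the volume of a slightly larger level set.

\begin{lemma}\label{lem:box}
For $0<\eps\le1$ there is $\Gamma_\eps\ge1$, depending only on $\eps$, such that
\[
N_u(\mu)\le\Gamma_\eps^d\,\sigma(\mu)^{-d}\,\cV\bigl((1+\eps)\mu\bigr)\quad\text{for all }\mu>0 .
\]
\end{lemma}

\begin{proof}
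Put $\sigma=\sigma(\mu)$, $\mu'=(1+\eps)\mu$, $w=(u-1/\mu')_+$, and
\[
t=\frac12\Bigl(\frac1\mu-\frac1{\mu'}\Bigr)\ge\frac{\eps}{4\mu}.
\]
For $x\in A_\mu$, \eqref{eq:sub} gives $(p_tw)_x\ge(p_tu)_x-1/\mu'\ge u_x-t-1/\mu'\ge t$.

Let $Y$ be the set of points within distance $\sigma-1$ of $A_\mu$. We have $\sigma-1\le\mu^{-1/2}\le L\sqrt t$ with $L=2\eps^{-1/2}$. By Lemma \ref{lem:heat}(a), $p_{2t}w\ge B_L^{-d}t$ on $Y$. Now \eqref{eq:L4}, at level $\mu'$ and time $2t$, yields $|Y\setminus A_{\mu'}|\le2B_L^d|A_{\mu'}|$. Hence $|Y|\le3B_L^d|A_{\mu'}|$.

Replace the last interval in the definition of $\cP(s(\mu))$ by $\{K-\sigma+1,\dots,K\}$. This enlarges each box to a cube of $\sigma^d$ points, and no point lies in more than $2^d$ of these cubes. If a box meets $A_\mu$, its cube lies in $Y$. So $K^dN_u(\mu)\le2^d\sigma^{-d}|Y|$, and we can take $\Gamma_\eps=6B_L$.
\end{proof}

Next we pass from volume to eigenvalues. Let $B$ be as in Lemma \ref{lem:heat}(b), and set $C_0=\log(16B^2)$.

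\begin{lemma}\label{lem:vol}
For all $\mu>0$ one has $N(4d+2\mu)\ge\frac12\cV(\mu)$. If $1\le r\le K$ and $r^2\mu\le\frac12$, then
\[
N(C_0d/r^2)\ge(16Br)^{-d}\,\cV(\mu).
\]
\end{lemma}

\begin{proof}
Let $A=A_\mu$. By \eqref{eq:L1}, at least half of the points of $A$ have $v_x\le2\mu$. Functions supported on these points have Rayleigh quotient at most $4d+2\mu$. This proves the first claim.

For the second, let $t=r^2$. By H\"older's inequality and Lemma \ref{lem:heat}(b),
\[
(P_t1)_x^3\le\Bigl(\sum_yP_t(x,y)^2\Bigr)\Bigl(\sum_yP_t(x,y)^{1/2}\Bigr)^2\le(Br)^dP_{2t}(x,x).
\]
By \eqref{eq:L2} and Jensen's inequality, the sum of the left side over $A$ is at least $|A|/8$. On the other hand, $e^{-2t\lambda}\le\one_{\{\lambda\le E\}}+e^{-tE}e^{-t\lambda}$ for all $\lambda,E\ge0$. By the spectral theorem,
\[
\frac{|A|}{8(Br)^d}\le\sum_{x\in A}P_{2t}(x,x)\le K^dN(E)+e^{-tE}\sum_{x\in A}P_t(x,x).
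\]
Take $E=C_0d/t$. Since $P_t(x,x)\le(B/r)^d$, the last term is at most $\frac1{16}(Br)^{-d}|A|$. Therefore $K^dN(E)\ge\frac1{16}(Br)^{-d}|A|$, which implies the claim.
\end{proof}

\subsection{Lower bound. Proof of Theorem \ref{thm:main}}
Let $M=16B\Gamma_1$, an absolute constant. Fix $\nu>0$ and write $s=s(\nu)$, so that $s^{-2}\le\nu$.

\smallskip\noindent{\bf Case I: $M\le s\le K$.} Here $s\le2\nu^{-1/2}$. So $r=s/M$ satisfies $1\le r\le K$ and $2\nu r^2\le8/M^2\le\frac12$. Lemmas \ref{lem:vol} and \ref{lem:box} give
\[
N(C_0M^2d\nu)\ge N(C_0d/r^2)\ge(16Br)^{-d}\cV(2\nu)=\Gamma_1^ds^{-d}\cV(2\nu)\ge N_u(\nu).
\]

\noindent{\bf Case II: $s\ge M$ and $s>K$.} There is only one box, so $N_u(\nu)\le K^{-d}$, and we may assume $A_\nu\ne\emptyset$. Extend $V$ periodically to the torus of side $sK$. The landscape function and the positive ground state extend periodically, so $\max u$ and $\lambda_1$ do not change. Case I on the larger torus shows that $\lambda_1\le C_0M^2d\nu$. Hence again $N(C_0M^2d\nu)\ge K^{-d}\ge N_u(\nu)$.

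\smallskip\noindent{\bf Case III: $s<M$.} Then $\nu>M^{-2}$, so $4d+2\nu\le6M^2d\nu$. Lemma \ref{lem:vol} and \eqref{eq:trivial} give $N(6M^2d\nu)\ge\frac12N_u(\nu)$.

\smallskip
Set $c_0=(M^2\max\{C_0,6\})^{-1}$ and $\nu=c_0\mu/d$. The three cases prove the lower bound in \eqref{eq:main}. If $\mu\le4d$, then $\nu<M^{-2}$ and Case III does not occur. \qed

\begin{remark}\label{rem:half}
Let $V$ equal $K^d$ at one site $o$ and vanish elsewhere. Summing $Hu=1$ over $\Lambda$ gives $u_o=1$, and the minimum principle gives $u\ge1$. So $N_u(\nu)=1$ for $\nu\ge1$, whereas $N(\mu)<1$ for $\mu<K^d$. Thus $N_u(c\mu)\le N(\mu)$ cannot hold for all $\mu$ with a constant $c=c(d)$.
\end{remark}

\section{Landscape law with the optimal scaling}\label{sec:sharp}

In this section, constants depend only on $d$ unless we say otherwise.

\subsection{Comparison with the effective well. Proof of Theorem \ref{thm:comp}}
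Put $U=(\mu-1/u)_+$. We will construct a linear map $f\mapsto\wt g$ such that the form of $-\Delta-C(1-\mu)^{-2}U$ is negative at $\wt g$ for every non-zero $f$ in the negative spectral subspace of $H-\mu$. Such a map is injective on that subspace, so the theorem follows.

Let $\delta=B^{-2d}/(4e)$, and let $\tau\in(0,\delta/2]$ be a small dimensional constant, to be fixed in Step 4. The constants in Steps 1--3 do not depend on $\tau$.

\smallskip\noindent{\bf Case I: $\mu\le\tau$.} Set
\[
\theta=1-\tau,\qquad a=\theta\mu/\tau,\qquad r=a^{-1/2}\ge1,\qquad T=T_a .
\]
Suppose first that $r>K$. Then $\mu\le a<K^{-2}$, so $n_-(H-\mu)\le1$ by \eqref{eq:tiny}. If $n_-(H-\mu)=1$, then $U\not\equiv0$ by \eqref{eq:up}, and a constant test function proves the theorem. So assume $r\le K$. Since $\theta=a/(a+\mu)$, the operators $H-\mu$ and $\theta-T$ have the same negative spectral subspace.

\smallskip\noindent\emph{Step 1: a truncated landscape.} Define
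\begin{gather*}
\phi=\min\{1,\tau+\theta\mu u\},\qquad\psi=T\phi,\qquad q=\phi\,(\theta\phi-\psi),\\
G=\{\psi\ge1-\delta\},\qquad G_0=\{\psi\ge1-2\tau\}\subset G .
\end{gather*}
By \eqref{eq:res}, $T(\tau+\theta\mu u)=\theta\mu u$. Hence $\psi\le\min\{1,\theta\mu u\}$, and $\phi\ge\min\{1,\psi+\tau\}$. In particular $\phi\ge\frac12$ on $G$.

Where $\psi\le\theta$, we have $\theta\phi-\psi\ge\theta(\psi+\tau)-\psi=\tau(\theta-\psi)\ge0$. Where $\psi>\theta$, we have $\phi=1$ and $\mu u>1$, and
\[
-q=\psi-\theta\le\min\{\tau,\mu u-1\}\le2\Bigl(1-\frac1{\mu u}\Bigr)=\frac{2U}\mu .
\]
Writing $q_-=\max\{-q,0\}$, we conclude that
\begin{equation}\label{eq:q}
q\ge\tau^2/2\ \text{ on }G\setminus G_0,\qquad q_-\le\tau\one_{G_0},\qquad q_-\le2U/\mu .
\end{equation}

\noindent\emph{Step 2: the sets $G$ and $G_0$.} The function $1-P_{t'}\phi$ is non-negative. So for $0\le t\le r^2=1/a$,
\begin{equation}\label{eq:psi}
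1-P_t\psi=e^{at}\,a\int_t^\infty e^{-at'}(1-P_{t'}\phi)\,dt'\le e\,(1-\psi).
\end{equation}
For $x\in G_0$ and $t=r^2$ this gives $(p_t(1-\psi))_x\le1-(P_t\psi)_x\le2e\tau$. Since $1-\psi>\delta$ off $G$, the lower bound in Lemma \ref{lem:heat}(b) implies
\begin{equation}\label{eq:dense}
|Q(3r;x)\setminus G|\le C\tau r^d\quad\text{for }x\in G_0 .
\end{equation}

Next let $x,y\in G$ with $|x-y|\le3r$, and let $r^2/2\le t\le r^2$. By \eqref{eq:psi}, $1-P_t1\le e\delta$ on $G$. The matrix $p_t-P_t$ is symmetric and has non-negative entries, with row sums $1-P_t1$. From $p_{2t}-P_{2t}=(p_t-P_t)p_t+P_t(p_t-P_t)$ and Lemma \ref{lem:heat}(b) we get
\[
P_{2t}(x,y)\ge(Br)^{-d}-2e\delta\,(B/r)^d=\tfrac12(Br)^{-d}.
\]
Integrating in time gives $T(x,y)\ge cr^{-d}$ for these $x,y$. Now write $f=\phi g$ and set
\[
\cE(g)=r^{-d}\sum_{x,y\in G,\ |x-y|\le3r}(g_x-g_y)^2 .
\]
By \eqref{eq:gsr} with $\cL=\theta-T$, and by \eqref{eq:q},
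\begin{equation}\label{eq:form}
\ipc{f}{(\theta-T)f}\ge c_1\cE(g)+\frac{\tau^2}2\sum_{G\setminus G_0}g^2-\sum q_-g^2 .
\end{equation}

\noindent\emph{Step 3: smoothing.} Let $k(x,y)=Z^{-1}(r-|x-y|)_+$, where $Z$ makes the row sums equal to $1$. Then $Z\ge(r/2)^{d+1}$. Define
\[
\rho_x=\sum_{y\in G}k(x,y),\qquad\omega(x,y)=\frac{k(x,y)\one_G(y)}{\max\{\rho_x,1/2\}},\qquad\wt g_x=\sum_y\omega(x,y)g_y .
\]
For an edge $\{x,x'\}$, let $S$ be the union of the supports of $k(x,\cdot)$ and $k(x',\cdot)$. It contains $x$ and $x'$ and has diameter at most $3r$. We have $k\le Cr^{-d}$ and $|k(x,y)-k(x',y)|\le Cr^{-d-1}$, so $|\rho_x-\rho_{x'}|\le C/r$. Consequently
\[
0\le\omega\le Cr^{-d},\qquad|\omega(x,y)-\omega(x',y)|\le Cr^{-d-1}\one_{G\cap S}(y).
\]

Suppose that $S$ meets $G_0$. If $\tau$ is small, \eqref{eq:dense} gives $\rho_x,\rho_{x'}\ge\frac12$. Then $\omega(x,\cdot)$ and $\omega(x',\cdot)$ are probability vectors, so
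\[
\wt g_x-\wt g_{x'}=\sum_{y,z}\bigl(\omega(x,y)-\omega(x',y)\bigr)\,\omega(x,z)\,(g_y-g_z).
\]
By Cauchy--Schwarz, $(\wt g_x-\wt g_{x'})^2\le Cr^{-2d-2}\sum_{y,z\in G\cap S}(g_y-g_z)^2$.

If $S$ does not meet $G_0$, then Cauchy--Schwarz gives directly $(\wt g_x-\wt g_{x'})^2\le Cr^{-d-2}\sum_{y\in S\cap(G\setminus G_0)}g_y^2$.

Each point belongs to $S$ for at most $Cr^d$ edges. Summing over the edges, we obtain
\begin{equation}\label{eq:grad}
r^2\|\nabla\wt g\|^2\le C\cE(g)+C\sum_{G\setminus G_0}g^2 .
\end{equation}
Also $\omega(x,\cdot)$ is a probability vector for $x\in G_0$, so Jensen's inequality gives
\begin{equation}\label{eq:close}
\sum_{G_0}(g-\wt g)^2\le C_1\cE(g).
\end{equation}

\noindent\emph{Step 4: conclusion.} By \eqref{eq:q} and \eqref{eq:close},
\[
\sum q_-g^2\le2\tau C_1\cE(g)+\frac4\mu\sum U\wt g^{\,2}.
\]
Fix $\tau$ small enough for Step 3 and so that $4\tau C_1\le c_1$. Since $r^2\ge\tau/\mu$, the bounds \eqref{eq:form} and \eqref{eq:grad} yield
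\[
\mu\,\ipc{f}{(\theta-T)f}\ge c\|\nabla\wt g\|^2-4\sum U\wt g^{\,2}.
\]
This finishes Case I.

\smallskip\noindent{\bf Case II: $\tau<\mu<1$.} No smoothing is needed here. Set
\[
\phi=\min\{1,\mu u\},\qquad q=\phi\,(H\phi-\mu\phi),\qquad\eta=\frac{1-\mu}3,\qquad G=\{\phi\ge\eta\}\supset A_\mu .
\]
If $x\notin A_\mu$, then $\phi\le\mu u$ with equality at $x$. So $(H\phi)_x\ge\mu$, and $q_x\ge\mu\phi_x(1-\phi_x)\ge0$.

If $x\in A_\mu$, the function $\phi-u/u_x$ vanishes at $x$. It is at most $1-1/(\mu u_x)=U_x/\mu$ everywhere, because $u\ge\phi/\mu$. So $(H\phi)_x\ge1/u_x-2dU_x/\mu$, and $q_x\ge-(1+2d/\tau)U_x$.

Finally, suppose that $x\in G$ has a neighbor outside $G$. If $\phi_x\le1-\eta/(2d)$, then $x\notin A_\mu$ and $q_x\ge\tau\eta^2/(2d)$. Otherwise
\[
(H\phi)_x\ge(2d-\eta)-(2d-1)-\eta=\mu+\eta ,
\]
and $q_x\ge\eta^2$.

Put $f=\phi g$ and $\wt g=\one_Gg$, and apply \eqref{eq:gsr} with $\cL=H-\mu$. The edges inside $G$ have weight at least $\eta^2$, and the edges leaving $G$ are controlled by the last bounds on $q$. Hence
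\[
\ipc{f}{(H-\mu)f}\ge c\eta^2\|\nabla\wt g\|^2-C\sum U\wt g^{\,2},
\]
which completes the proof. \qed

\subsection{Upper bound in Theorem \ref{thm:sharp}}
If $\mu\ge\frac14$, then \eqref{eq:up} and \eqref{eq:trivial} give $N(\mu)\le\cV(\mu)\le2^dN_u(\mu)$.

Let $\mu<\frac14$. By Theorem \ref{thm:comp}, $n_-(H-\mu)\le n_-(-\Delta-C_2\mu\one_{A_\mu})$ for some $C_2\ge1$. Cut each box of $\cP(s(\mu))$ that meets $A_\mu$ into at most $\lceil2\sqrt{C_2}\rceil^d$ boxes with sides at most $s(C_2\mu)$. By \eqref{eq:poincare}, the form of $-\Delta-C_2\mu\one_{A_\mu}$ is non-negative on the functions with mean zero on all these small boxes. Hence $n_-(H-\mu)\le CK^dN_u(\mu)$.

The function $N_u$ is right-continuous. Applying the last bound at $\mu'>\mu$ and letting $\mu'\downarrow\mu$ gives $N(\mu)\le CN_u(\mu)$. \qed

\subsection{Lower bound and optimality. Proof of Theorem \ref{thm:sharp}}
We begin with optimality. Suppose that $N(\mu)\ge cN_u(\mu/\kappa)$ always holds, for some $c,\kappa>0$. At $\mu=\kappa/\max u$ the right side is positive, so $\lambda_1\le\kappa/\max u$. Thus $\kappa\ge\kappa_d$. In particular, Theorem \ref{thm:main} gives $\kappa_d\le d/c_0$. For the upper bound, let $\beta<1$ and take any potential with $1\le V<1/\beta$. Then $u\le1$ by the maximum principle. At $\mu=\max V$ we have $N(\mu)>0=N_u(\beta\mu)$.

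As $m\to\infty$, the matrix $(H+m\one_{\Lambda\setminus D})^{-1}$ converges to $H_D^{-1}\oplus0$. So \eqref{eq:kappa} implies
\begin{equation}\label{eq:kD}
\lambda_1(H_D)\,\max_DH_D^{-1}1\le\kappa_d\quad\text{for every non-empty }D\subset\Lambda .
\end{equation}

To see that $\kappa_d\ge d/8$ we use a ball, as in \cite{Vo}. Place $D=\{x\in\Z^d:\sum_ix_i^2\le R^2\}$ in a large torus, with $V=0$ on $D$. By \eqref{eq:cp} with $z=(R^2-\sum_ix_i^2)/(2d)$, we have $\max H_D^{-1}1\ge R^2/(2d)$. For $f$ supported in $D$, summation by parts and Cauchy--Schwarz give
\[
d\|f\|^2=\sum_{i,x}\bigl(x_i+\tfrac12\bigr)\bigl(f_x^2-f_{x+e_i}^2\bigr)\le\|\nabla f\|\,(4R^2+d)^{1/2}\|f\| .
\]
So $\lambda_1(H_D)\ge d^2/(4R^2+d)$. Letting $R\to\infty$ in \eqref{eq:kD} gives $\kappa_d\ge d/8$.

It remains to prove the lower bound in \eqref{eq:sharp}. Fix $0<\eps\le1$ with $\kappa_d(1+\eps)^2(1+2\eps)\le\kappa$. From now on constants may depend on $\eps$. Given $\mu>0$, put $a=\eps\mu$ and $w=(H+a)^{-1}1$, so that $0\le w\le1/a$. Let
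\[
F=\Bigl\{x\in A_\mu:\ w_x\ge\frac1{\mu+2a}\Bigr\}.
\]
By \eqref{eq:L3},
\[
\frac{|A_\mu|}{\mu+a}\le\sum_{A_\mu}w\le\frac{|F|}a+\frac{|A_\mu|}{\mu+2a},\qquad\text{and so}\qquad|F|\ge\frac{\eps^2}6|A_\mu| .
\]

Let $R=s(\mu)\lceil\sqrt{2d}/\eps\rceil$. For $x\in F$ define
\[
D(x)=Q(R-1;x),\qquad b_y=\frac1{aR^2}\sum_{i=1}^d|y_i-x_i|^2,
\]
where $|y_i-x_i|$ is the distance in $\Z/K\Z$. Its square is a minimum of parabolas with second difference $2$, so $\Delta b\le2d/(aR^2)\le\eps$. Hence $(H+a)(w-b)\le1+\eps$. Off $D(x)$ we have $b\ge1/a\ge w$. By \eqref{eq:cp},
\[
\bigl(H_{D(x)}^{-1}1\bigr)_x\ge\frac{w_x}{1+\eps}\ge\frac1{(1+\eps)(1+2\eps)\mu}.
\]
So \eqref{eq:kD} gives $\lambda_1(H_{D(x)})\le E:=\kappa_d(1+\eps)(1+2\eps)\mu$.

Choose a maximal subset of $F$ with mutual distances at least $2R$. It has at least $|F|/\min\{4R,K\}^d\ge c\,\sigma(\mu)^{-d}|A_\mu|$ elements. The corresponding sets $D(x)$ are disjoint, and no edge joins two of them. The ground states of the $H_{D(x)}$ therefore span a space on which $H\le E$, and
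\[
N(E)\ge c\,\sigma(\mu)^{-d}\,\cV(\mu).
\]
Apply this with $\mu=(1+\eps)\nu$. Then $E\le\kappa\nu$ and $\sigma(\mu)\le\sigma(\nu)$. By Lemma \ref{lem:box}, $N(\kappa\nu)\ge cN_u(\nu)$ for every $\nu>0$. \qed

\subsection{The Weyl law. Proof of Corollary \ref{cor:weyl}}
For $\nu>0$, both $N_0(\nu)$ and $s(\nu)^{-d}$ are comparable to $\min\{1,\nu\}^{d/2}$. By \eqref{eq:trivial}, $\NW(\nu)\le N_0(\nu)\cV(\nu)\le CN_u(\nu)$. So the lower bound in \eqref{eq:weyl} follows from Theorem \ref{thm:sharp}.

For the upper bound we may assume that $\beta=1+2\eps$ with $\eps\le1$ and, by \eqref{eq:tiny}, that $s(\mu)\le K$. Theorem \ref{thm:sharp} and Lemma \ref{lem:box} then give
\[
N(\mu)\le C(d,\eps)\,N_0(\eps\mu)\,\cV\bigl((1+\eps)\mu\bigr)\le C(d,\eps)\,\NW(\beta\mu).
\]

Now let $d\ge3$. The discrete Cwikel--Lieb--Rozenblum inequality (see \cite{RS}) states that $n_-(-\Delta-U)\le C\sum U^{d/2}$ on $\ell^2(\Z^d)$, for finitely supported $U\ge0$. We transfer it to $\Lambda$. Let $f$ have mean zero on $\Lambda$, and extend it periodically. Let $0\le\chi\le1$ equal $1$ on $\{1,\dots,K\}^d$, vanish off the tripled cube, and vary by at most $1/K$ along edges. Then
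\[
\|\nabla(\chi f)\|_{\ell^2(\Z^d)}^2\le C\bigl(\|\nabla f\|^2+K^{-2}\|f\|^2\bigr)\le C'\|\nabla f\|^2 .
\]
By the min-max principle, $n_-(-\Delta-U)\le1+C\sum U^{d/2}$ on $\ell^2(\Lambda)$ for all $U\ge0$. Theorem \ref{thm:comp} now gives $n_-(H-\mu)\le1+CK^d\NW(\mu)$ for $\mu\le\frac34$. Since $\NW$ is continuous, the last assertion follows. \qed

\begin{remark}\label{rem:lowdim}
For $d\le2$ one cannot take $\beta=1$. Fix $\mu>0$ and $0<\eta\le1/(2d)$. Let $L$ divide $K$, and let $S$ be the image of $(L\Z)^d$ in $\Lambda$. Then $u=1/\mu+\eta\one_S$ is the landscape function of the potential $V=(1+\Delta u)/u$. By \eqref{eq:gsr},
\[
\ipc{ug}{(H-\mu)ug}\le C(\mu)\|\nabla g\|^2-\eta\sum_Sg^2 .
\]
Points have zero capacity in $\Z$ and $\Z^2$, so $N(\mu)\ge L^{-d}$ when $L$ is large in terms of $\mu$ and $\eta$. But $\NW(\mu)\le C(\mu)\eta^{d/2}L^{-d}$. Take $\eta$ small and then $K\gg L$.
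\end{remark}

\section{Landscape law beyond the lattice}\label{sec:general}

Let $(X,m)$ be a $\sigma$-finite measure space, with symmetric transition densities $p_t(x,y)$ satisfying the Chapman--Kolmogorov equation and $p_t1=1$. Let $\Omega\subset X$ have finite measure. Let $H$ be a self-adjoint operator on $L^2(\Omega)$ such that $P_t=e^{-tH}$ has a kernel with $0\le P_t(x,y)\le p_t(x,y)$. Assume that $u=\int_0^\infty P_t1\,dt$ is bounded. We extend $u$ and $P_t$ by zero outside $\Omega$.

\begin{theorem}\label{thm:general}
Let $\mu>0$ and $t=1/(4\mu)$. Let $\cP$ be a countable partition of $X$ into cells of measure at least $m_0>0$. Suppose that, for some $B\ge1$,
\begin{equation}\label{eq:hyp}
p_t(x,z)\le B\,p_{2t}(y,z)\qquad\text{and}\qquad\int_Xp_t(x,\cdot)^{1/2}\,dm\le(Bm_0)^{1/2}
\end{equation}
for all $x,z\in X$ and all $y$ in the cell of $x$. Let $n$ be the number of cells on which $\operatorname{ess\,sup}u\ge1/\mu$. Then $H$ has at least $n/(48B^2)$ eigenvalues not exceeding $4\log(16B^2)\,\mu$.
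\end{theorem}

\begin{proof}
Let $A=\{u\ge1/(2\mu)\}$ and $w=(u-1/(2\mu))_+$. The bound \eqref{eq:sub} holds almost everywhere. Since $u$ is bounded and $m(A)<\infty$, Fubini's theorem gives \eqref{eq:flux}, with integrals in place of sums, for $\cL=I-P_t$ and $\cL=I-p_{2t}$. As in Lemma \ref{lem:level},
\[
\int_AP_t1\,dm\ge\tfrac12m(A),\qquad\int_{X\setminus A}p_{2t}w\,dm\le2t\,m(A).
\]
We have $p_tw\ge u-t-1/(2\mu)$ almost everywhere. So on each of the $n$ cells $\operatorname{ess\,sup}p_tw\ge t$, and hence $p_{2t}w\ge t/B$ throughout the cell. It follows that $nm_0\le3B\,m(A)$.

Integrating the first inequality of \eqref{eq:hyp} over $y$ in the cell gives $p_t\le B/m_0$. So $P_t$ is Hilbert--Schmidt and $H$ has discrete spectrum. Moreover,
\[
\|\one_AP_{t/2}\|_{\mathrm{HS}}^2\le\int_Ap_t(x,x)\,dm(x)\le B\,m(A)/m_0 .
\]
Let $\mathcal N$ be the number of eigenvalues not exceeding $E=t^{-1}\log(16B^2)$. As in Lemma \ref{lem:vol}, the inequalities of H\"older and Jensen and the spectral theorem give
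\[
\frac{m(A)}{8Bm_0}\le\|\one_AP_t\|_{\mathrm{HS}}^2\le\mathcal N+e^{-tE}\|\one_AP_{t/2}\|_{\mathrm{HS}}^2\le\mathcal N+\frac{m(A)}{16Bm_0}.
\]
Therefore $\mathcal N\ge m(A)/(16Bm_0)\ge n/(48B^2)$.
\end{proof}

On $\R^d$, with the Euclidean norm $|\cdot|_2$, the Gaussian kernel satisfies
\[
p_t(x,z)\le2^{d/2}e^{|x-y|_2^2/(4t)}p_{2t}(y,z),\qquad\int p_t(x,y)^{1/2}\,dy=(16\pi t)^{d/4}.
\]
Both upper bounds survive periodization. So \eqref{eq:hyp} holds with $B=B(d)$ on $\R^d$ and on flat cubic tori, for partitions into equal cubes of side between $\mu^{-1/2}$ and $2\mu^{-1/2}$. Together with the upper bound of \cite{DFM}, this gives
\[
c\,N_u(c'\mu)\le N(\mu)\le N_u(C\mu)
\]
in the setting of that paper, for every bounded $V\ge0$ that is not almost everywhere zero, with dimensional constants.

The domination $0\le P_t\le p_t$ also holds for the Jacobi operators of \cite{SWZ}, whose hopping amplitudes lie in $[0,1]$. Theorem \ref{thm:general} applies to them on any graph whose free heat kernel satisfies \eqref{eq:hyp}.

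\appendix
\section{The discrete heat kernel. Proof of Lemma \ref{lem:heat}}

The heat kernel on $\Z$ is $h_t(k)=e^{-2t}I_{|k|}(2t)$, where $I_k$ is the modified Bessel function. It is a positive probability distribution with variance $2t$, and it is non-increasing in $|k|$. Let $\ell=\max\{1,\sqrt t\}$. For all $t>0$ and $L\ge1$,
\begin{equation}\label{eq:h}
\sup_kh_t(k)\le C/\ell,\qquad h_t(k)\ge c_L/\ell\quad\text{if }|k|\le L\sqrt t .
\end{equation}
For large $t$ this follows from the local central limit theorem \cite[Chapter 2]{LL}, which says that $\sqrt{4\pi t}\,h_t(k)-e^{-k^2/(4t)}\to0$ uniformly in $k$. For $t<L^{-2}$ the lower bound concerns only $k=0$, and $h_t(0)\ge e^{-2t}$. The remaining values of $t$ are covered by continuity and positivity.

We claim that $h_t(m)\le B_Lh_{2t}(n)$ whenever $|m-n|\le L\sqrt t$. If $|m|\le\sqrt t$, this follows from \eqref{eq:h}. Otherwise we may assume $m>\sqrt t$. Then monotonicity and \eqref{eq:h} give
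\[
h_{2t}(n)\ge\sum_{0\le j\le\sqrt t}h_t(m-j)\,h_t(n-m+j)\ge c_{L+1}\,h_t(m),
\]
because the sum has at least $\ell$ terms. On the torus,
\begin{equation}\label{eq:per}
p_t(x,z)=\prod_{i=1}^d\sum_{j\in\Z}h_t(z_i-x_i+jK).
\end{equation}
Applying the claim to each term proves (a).

For (b), part (a) gives $p_t(x,z)\le B_2^dp_{2t}(y,z)$ for $y\in Q(r;x)$. Summing over these $y$ yields $r^dp_t(x,z)\le B_2^d$. The lower bound on $p_t$ follows from \eqref{eq:h} and \eqref{eq:per}, since $3r\le5\sqrt t$ and $\ell\le2r$. Finally, by Cauchy--Schwarz,
\[
\Bigl(\sum_kh_t(k)^{1/2}\Bigr)^2\le\sum_kh_t(k)\Bigl(1+\frac{k^2}{r^2}\Bigr)\cdot\sum_k\frac1{1+k^2/r^2}\le5(1+\pi r).
\]
The remaining bound follows from \eqref{eq:per} and the subadditivity of the square root. \qed

\begin{thebibliography}{AFMWZ}

\bibitem[ADFJM]{ADFJM} D.~Arnold, G.~David, M.~Filoche, D.~Jerison and S.~Mayboroda, \emph{Localization of eigenfunctions via an effective potential}, Comm. Partial Differential Equations \textbf{44} (2019), 1186--1216.

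\bibitem[AFMWZ]{AFMWZ} D.~Arnold, M.~Filoche, S.~Mayboroda, W.~Wang and S.~Zhang, \emph{The landscape law for tight binding Hamiltonians}, Comm. Math. Phys. \textbf{396} (2022), 1339--1391. Numbering refers to arXiv:2101.03282.

\bibitem[BFS1]{BFS1} S.~Bachmann, R.~Froese and S.~Schraven, \emph{Counting eigenvalues of Schr\"odinger operators using the landscape function}, J. Spectr. Theory \textbf{13} (2023), 1445--1472.

\bibitem[BFS2]{BFS2} S.~Bachmann, R.~Froese and S.~Schraven, \emph{Two-sided Lieb--Thirring bounds}, arXiv:2403.19023.

\bibitem[BC]{BC} M.~van den Berg and T.~Carroll, \emph{Hardy inequality and $L^p$ estimates for the torsion function}, Bull. Lond. Math. Soc. \textbf{41} (2009), 980--986.

\bibitem[BD]{BD} M.~van den Berg and E.~B.~Davies, \emph{Heat flow out of regions in $\R^m$}, Math. Z. \textbf{202} (1989), 463--482.

\bibitem[BHV]{BHV} M.~van den Berg, R.~Hempel and J.~Voigt, \emph{$L_1$-estimates for eigenfunctions of the Dirichlet Laplacian}, arXiv:1308.4788.

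\bibitem[DFM]{DFM} G.~David, M.~Filoche and S.~Mayboroda, \emph{The landscape law for the integrated density of states}, Adv. Math. \textbf{390} (2021), 107946.

\bibitem[FM]{FM} M.~Filoche and S.~Mayboroda, \emph{Universal mechanism for Anderson and weak localization}, Proc. Natl. Acad. Sci. USA \textbf{109} (2012), 14761--14766.

\bibitem[LL]{LL} G.~Lawler and V.~Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem[RS]{RS} G.~Rozenblum and M.~Solomyak, \emph{On the spectral estimates for the Schr\"odinger operator on $\Z^d$, $d\ge3$}, J. Math. Sci. (N.Y.) \textbf{159} (2009), 241--263.

\bibitem[SWZ]{SWZ} L.~Shou, W.~Wang and S.~Zhang, \emph{Landscape estimates of the integrated density of states for Jacobi operators on graphs}, arXiv:2406.06794.

\bibitem[Ta]{Ta} G.~Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

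\bibitem[Vo]{Vo} H.~Vogt, \emph{$L_\infty$-estimates for the torsion function and $L_\infty$-growth of semigroups satisfying Gaussian bounds}, Potential Anal. \textbf{51} (2019), 37--47.

\bibitem[WZ]{WZ} W.~Wang and S.~Zhang, \emph{The exponential decay of eigenfunctions for tight-binding Hamiltonians via landscape and dual landscape functions}, Ann. Henri Poincar\'e \textbf{22} (2021), 1429--1457.

\end{thebibliography}

\end{document}
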